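\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FS}{\mathop{\rm FS}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Law}{\mathcal L}

\title{Graham's completeness conjecture and Mahler's problem\\for almost every base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, for almost every $\gamma$ with $1<\gamma<(1+\sqrt5)/2$,
the sequence $(\lfloor t\gamma^n\rfloor)_{n\ge1}$ is complete for every
$t>0$ and stays complete after any finite deletion. Graham conjectured
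completeness for all bases in this range, and Geneson gave a
counterexample. Our theorem confines the counterexamples to a null set
of bases and settles Erd\H{o}s Problem~349 for almost every base.
The main step is a limit-set theorem: for almost every $\gamma>1$ and
every $\xi\ne0$, the limit points of $(\xi\gamma^n)$ modulo one form a
set of measure at least $1/\gamma$. In particular, almost no base below
$2$ has a $Z$-number in the sense of Mahler, and the bases up to
$\sqrt2$ that have one form a set of Hausdorff dimension zero.
\end{abstract}

\section{Introduction}

Let $A=(a_n)_{n\ge1}$ be a sequence of nonnegative integers, and write
$\FS(A)$ for the set of finite sums of terms with distinct indices,
including zero. The sequence is \emph{complete} if only finitely many
positive integers lie outside $\FS(A)$. It is \emph{strongly complete}
if each of its tails is complete. Put $\varphi=(1+\sqrt5)/2$.

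Graham \cite{Graham64,Graham71} conjectured that
$(\lfloor t\gamma^n\rfloor)_{n\ge1}$ is complete whenever $t>0$ and
$1<\gamma<\varphi$. The conjecture appears in the book of Erd\H{o}s and
Graham \cite[p.~57]{EG}, and the determination of all complete pairs
$(t,\gamma)$ is Erd\H{o}s Problem~349 \cite{Bloom349}. Using a theorem of
Dubickas \cite{D}, Geneson \cite{Geneson} showed that the conjecture
fails at a Salem number between $6/5$ and $13/10$: for suitable $t$,
every term is even. We show that it holds at almost every base.

\begin{theorem}\label{thm:graham}
There is a set $\mathcal E$ of Lebesgue measure zero such that
$(\lfloor t\gamma^n\rfloor)_{n\ge1}$ is strongly complete for every
$\gamma\in(1,\varphi)\setminus\mathcal E$ and every $t>0$.
\end{theorem}

Graham \cite{Graham64} and van Doorn \cite{VD} classified the complete
pairs with $\gamma\notin(1,\varphi)$. Theorem~\ref{thm:graham} therefore
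answers Problem~349 for almost every base and all coefficients. Inside
$(1,\varphi)$, van Doorn proved completeness in regions where $t$ is
bounded in terms of $\gamma$. A criterion of Fan \cite{Fan} gives strong
completeness for $\gamma\le2^{1/3}$ under the hypothesis that
$\sum_n\|a_n\theta\|=\infty$ for every $\theta\notin\Z$, where $\|x\|$ is
the distance from $x$ to $\Z$.

That hypothesis requires, among other things, infinitely many odd
terms. Proving this for every $t$ is a well-known difficulty. Call
$\xi>0$ a \emph{$Z$-number} for the base $\gamma$ if the fractional part
of $\xi\gamma^n$ is less than $1/2$ for all $n\ge0$. This says exactly
that every $\lfloor2\xi\gamma^n\rfloor$ is even. Mahler \cite{Mahler}
asked whether $3/2$ has a $Z$-number, and his question remains open. Any
proof of Theorem~\ref{thm:graham} must rule out $Z$-numbers for almost
every base below $\varphi$. The equidistribution theorem of Koksma
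\cite{Koksma} does not do so, because its exceptional set depends on
$\xi$.

Let $L(\xi,\gamma)$ be the set of limit points of the sequence
$(\xi\gamma^n)_{n\ge0}$ in $\T=\R/\Z$. Writing $|\cdot|$ for Lebesgue
measure, put
\[
 m(\gamma)=\inf_{\xi\ne0}|L(\xi,\gamma)|.
\]

\begin{theorem}[limit-set]\label{thm:limit}
For $0\le s\le1$, the set of $\gamma>1$ with $m(\gamma)\le\gamma^{s-2}$
has Hausdorff dimension at most $s$. In particular,
$m(\gamma)\ge1/\gamma$ for almost every $\gamma>1$.
\end{theorem}

\begin{corollary}\label{cor:mahler}
\begin{enumerate}
\item For $1<\gamma_1<2$, the bases in $(1,\gamma_1]$ that have a
$Z$-number form a set of Hausdorff dimension at most
$\max\{0,\,2-\log2/\log\gamma_1\}<1$.
\item For almost every $\gamma>1$, every $t>0$, and every integer
$q\ge1$, the sequence $(\lfloor t\gamma^n\rfloor)$ visits at least
$q/\gamma$ residue classes modulo $q$ infinitely often.
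\item For all $\gamma>1$ outside a set of Hausdorff dimension zero and
every $t>0$, this sequence has infinitely many composite terms.
\end{enumerate}
\end{corollary}

Tijdeman \cite{Tijdeman} showed that $m(\gamma)\le1/(\gamma-1)$ for every
$\gamma>2$, so the bound $1/\gamma$ is asymptotically sharp. A classical
argument of Pisot \cite{Pisot} shows that only countably many bases
admit $\xi\ne0$ with $\limsup\|\xi\gamma^n\|<1/(2(1+\gamma)^2)$. The arc
allowed there is shorter than $1/4$, while a $Z$-number is allowed half
of the circle. For a rational base $p/q$ in lowest terms with $q\ge2$,
Flatto, Lagarias, and Pollington \cite{FLP} proved that the upper and
lower limits of the fractional parts differ by at least $1/p$.

Our results are metric. They do not identify the exceptional bases, and
they do not decide either Graham's or Mahler's question at $3/2$.

We prove Theorem~\ref{thm:limit} by counting pairs of consecutive integer
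parts, as in Pisot \cite{Pisot}, Erd\H{o}s \cite{Erdos}, and Kahane
\cite{Kahane}. The new input is a slice theorem
(Theorem~\ref{thm:slice}). It shows that the conditions
$\xi\gamma^n\in A$ reduce this count as much as independent conditions
would, until the count is subexponential. It is an analogue of the
theorems of Shmerkin \cite{Shmerkin} and Wu \cite{Wu} on Furstenberg's
intersection conjecture. We take the use of submultiplicative $L^q$
norms from Shmerkin and the scale-by-scale use of entropy from Hochman
\cite{Hochman}, but the proof of the slice theorem is self-contained.

We must also show that a common divisor is the only obstruction to
completeness at almost every base. Here we follow finite patterns of
missing sums from long prefixes to shorter ones, a device also used in
the central-interval theorem of Geneson \cite{Geneson}. A pattern that
cannot be enlarged forces linear relations among the terms, and few
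bases can satisfy them. This part uses Hochman's inverse theorem.

In Section~\ref{sec:deduction}, we deduce Theorem~\ref{thm:graham} from
these two steps. Section~\ref{sec:limit} derives the limit-set theorem
from the slice theorem. Section~\ref{sec:divisor} treats sequences
without a common divisor, and Section~\ref{sec:slice} proves the slice
theorem.

\section{The completeness theorem}\label{sec:deduction}

We first deduce Corollary~\ref{cor:mahler} and Theorem~\ref{thm:graham}
from the limit-set theorem and the following statement, which is proved
in Section~\ref{sec:divisor}.

\begin{proposition}\label{prop:divisor}
Almost every $\gamma\in(1,\varphi)$ has the following property. If $t>0$
and no prime divides all but finitely many of the integers
$\lfloor t\gamma^n\rfloor$, then $(\lfloor t\gamma^n\rfloor)_{n\ge1}$ is
complete.
\end{proposition}

\begin{proof}[Proof of Corollary~\ref{cor:mahler}]
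Let $s$ be the bound in the first assertion. If $\gamma\le\gamma_1$ has a
$Z$-number, then $m(\gamma)\le1/2\le\gamma^{s-2}$, so
Theorem~\ref{thm:limit} applies.

If $\lfloor t\gamma^n\rfloor$ eventually lies in $k$ classes modulo $q$,
then $L(t/q,\gamma)$ lies in $k$ closed arcs of length $1/q$. Thus
$m(\gamma)\le k/q$, which gives the second assertion. If all large terms
are prime, it follows that $m(\gamma)\le\prod_{p\mid q}(1-1/p)$ for every
$q$. Hence $m(\gamma)=0$, and the case $s=0$ gives the third assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graham}]
Let $\gamma<\varphi$ satisfy Proposition~\ref{prop:divisor} and the
second assertion of Corollary~\ref{cor:mahler}. For every $t>0$ and every
prime $p$, the sequence visits at least $p/\gamma>1$ classes modulo $p$
infinitely often. It is therefore complete. Its tails are obtained by
replacing $t$ with $t\gamma^k$, so they are complete too.
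\end{proof}

Both remaining steps use a Diophantine condition. Call $\gamma>1$
\emph{separated} if for every $B\ge1$ there is a constant $C$ such that,
for all large $k$,
\begin{equation}\label{eq:sep}
 |Q(\gamma)|\ge e^{-Ck}
\end{equation}
for every nonzero $Q\in\Z[x]$ of degree less than $k$ with coefficients
in $[-B,B]$. The next lemma is standard.

\begin{lemma}\label{lem:sep}
The numbers $\gamma>1$ that are not separated form a set of Hausdorff
dimension zero. For fixed $B$ and a compact interval
$\Gamma\subset(1,\infty)$, one constant $C$ works for almost every
$\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Put $g(x)=x^{\deg Q}Q(1/x)$. Then $|g(0)|\ge1$,
$|g(x)|\le B/(1-|x|)$ in the unit disk, and
$|Q(\gamma)|\ge|g(1/\gamma)|$. Fix a disk about zero of radius less than
one whose interior contains the reciprocals of the points of $\Gamma$.
By Jensen's formula, $g$ has at most $M=M(B,\Gamma)$ zeros there.
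Dividing them out and applying Harnack's inequality shows that
$\{\gamma\in\Gamma:|Q(\gamma)|<\delta\}$ is covered by $M$ intervals of
length $O(\delta^{1/M})$, uniformly in $Q$. There are at most $(2B+1)^k$
polynomials of degree less than $k$. The set on which \eqref{eq:sep}
fails for infinitely many $k$ thus has dimension at most
$M\log(2B+1)/C$. Both assertions follow.
\end{proof}

\section{Limit sets from thin slices}\label{sec:limit}

A small change of $(\xi,\gamma)$ changes a block of consecutive values
$\xi\gamma^{n+i}$ by approximately $\gamma^i(\alpha+i\beta)$. We state
the slice theorem for these perturbations and for the one-dimensional
family with $\beta=0$.

Fix $\gamma>1$ and $d\in\{1,2\}$. Define a linear map $T$ of $\R^d$ by
$T\alpha=\gamma\alpha$ if $d=1$, and by
$T(\alpha,\beta)=\gamma(\alpha+\beta,\beta)$ if $d=2$. Let $\ell(v)$ be
the first coordinate of $v$, and let $|v|$ be its $\ell^1$ norm. For
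$d=2$ we have $\ell(T^n(\alpha,\beta))=\gamma^n(\alpha+n\beta)$. The group
$\R^d$ acts on $\T^N$ by the translations
\[
 y\oplus v=\bigl(y_n+\ell(T^nv)\bigr)_{0\le n<N}.
\]
Let $\psi$ be a strictly positive trigonometric polynomial on $\T$, and
put
\[
 \Psi_N(y)=\prod_{n=0}^{N-1}\psi(y_n),\qquad
 \chi(v)=2^{-d}e^{-|v|},\qquad
 M_N(y)=\int_{\R^d}\chi(v)\Psi_N(y\oplus v)\,dv.
\]

\begin{theorem}[slice]\label{thm:slice}
If $\gamma$ is separated, then
\[
 \|M_N\|_\infty\le
 e^{o(N)}\max\Bigl\{\int_\T\psi,\ \gamma^{-d}\max\psi\Bigr\}^N.
\]
\end{theorem}

The first quantity in the maximum is what independence predicts. The
second accounts for a single cell $T^{-N}(\zeta+[0,1)^d)$, which has
volume $\gamma^{-dN}$. The proof is given in Section~\ref{sec:slice}.

We record two elementary estimates. Since $\log\psi$ is Lipschitz and
$\sum_{i\ge0}\|T^{-i}\|<\infty$,
\begin{equation}\label{eq:dist}
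 \bigl|\log\Psi_N(y\oplus T^{-N}w)-\log\Psi_N(y)\bigr|\le C|w|.
\end{equation}
Comparing each term with an integral over its cell, we obtain
\begin{equation}\label{eq:cells}
 \sum_{\substack{\zeta\in\Z^d\\|T^{-N}\zeta-v_0|\le R}}
 \Psi_N(y\oplus T^{-N}\zeta)\le C_R\,\gamma^{dN}\|M_N\|_\infty.
\end{equation}
The constants do not depend on $N$, $y$, or $v_0\in\R^d$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix $s<s'<s''$, and suppose that $m(\gamma)\le\gamma^{s-2}$. Then some
$L(\xi,\gamma)$ with $\xi>0$ lies in the interior of a finite union $A$
of closed arcs with rational endpoints, where $|A|<\gamma^{s'-2}$.
Multiplying $\xi$ by a power of $\gamma$, we may assume that $\xi\ge1$
and that $\xi\gamma^n\in A$ modulo one for all $n\ge0$. Fix $A$ and an
integer $R$, and call $(\xi,\gamma)$ a \emph{solution} if
$1\le\xi\le R$ and all $\xi\gamma^n$ lie in $A$ modulo one.

There are countably many choices of $A$ and $R$. By Lemma~\ref{lem:sep}
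and the Lindel\"of property, it suffices to prove the following. Every
separated $\gamma_0$ with $|A|<\gamma_0^{s'-2}$ has a neighborhood
$\Gamma$ in which the bases of solutions have dimension at most $s''$.

Let $\epsilon>0$. Choose $\psi$ with $\psi\ge1$ on a neighborhood $A'$ of
$A$, with $\max\psi\le e^\epsilon$, and with
$\int\psi\le e^\epsilon|A|$. Use the base $\gamma_0$ and $d=2$ in the
definitions above. Theorem~\ref{thm:slice} gives
\begin{equation}\label{eq:budget}
 \gamma_0^{2r}\|M_r\|_\infty\le e^{o(r)}(e^\epsilon\gamma_0^{s'})^r.
\end{equation}
Fix a large $r$, and then a short interval $\Gamma=(\gamma_-,\gamma_+)$
about $\gamma_0$, with $\gamma_->1$.

For a solution with base in $\Gamma$, write $u_n=\xi\gamma^n$ and call
$(\lfloor u_n\rfloor,\lfloor u_{n+1}\rfloor)$ its \emph{state} at time
$n$. Fix a state at time $n$ and one solution $u'_n=\xi'\gamma'^n$ with
that state. For any other solution with the same state, put
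\[
 \alpha=u_n-u'_n,\qquad \beta=u'_n(\gamma-\gamma')/\gamma_0,\qquad
 v=(\alpha,\beta).
\]
The identity $u_{n+1}-u'_{n+1}=\gamma\alpha+u'_n(\gamma-\gamma')$ gives
\begin{equation}\label{eq:close}
 u'_n|\gamma-\gamma'|\le1+\gamma,
\end{equation}
so $|v|\le4$. By the mean value theorem,
\[
 u_{n+i}-u'_{n+i}=\alpha\gamma^i+u'_n(\gamma^i-\gamma'^i)
 =\ell(T^iv)+o(1)\qquad(0\le i\le r+1),
\]
where the error tends to zero uniformly as $\Gamma$ shrinks.

Put $y=(u'_{n+i})_{0\le i<r}$. If $\Gamma$ is short enough, all
coordinates of $y\oplus v$ lie in $A'$. Let $\zeta=\lfloor T^rv\rfloor$,
with integer parts taken coordinatewise. By \eqref{eq:dist},
$\Psi_r(y\oplus T^{-r}\zeta)$ is at least a positive constant independent
of $r$. Moreover, $\zeta$ determines the state at time $n+r$ up to a
bounded number of choices. By \eqref{eq:cells} and \eqref{eq:budget},
each state at time $n$ therefore leads to at most
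$(e^{2\epsilon}\gamma_0^{s'})^r$ states at time $n+r$.

There are finitely many states at time zero. When $r$ divides $n$, there
are thus $O((e^{2\epsilon}\gamma_0^{s'})^n)$ states at time $n$. By
\eqref{eq:close}, each confines $\gamma$ to an interval of length
$O(\gamma_-^{-n})$. The dimension is at most
$(s'\log\gamma_0+2\epsilon)/\log\gamma_-$, which is less than $s''$ for
small $\epsilon$ and short $\Gamma$. This proves the first assertion.
Finally, the set where $m(\gamma)<1/\gamma$ is a countable union of sets
of dimension less than one.
\end{proof}

\section{Completeness without a common divisor}\label{sec:divisor}

We now prove Proposition~\ref{prop:divisor}. Fix a separated
$\gamma_0\in(1,\varphi)$. By Lemma~\ref{lem:sep}, it suffices to show
that the exceptional bases form a null set in some neighborhood of
$\gamma_0$.

\subsection{Descendants}

The \emph{children} of a real number $z$ are $\gamma_0z+1$ and
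$\gamma_0z-1$. Iterating $k$ times gives its \emph{descendants of
generation $k$}. The inequality $\gamma_0<\varphi$ allows us to choose
$b$ and $\kappa$ with
\[
 b>\frac1{\gamma_0+1},\qquad 1+\gamma_0b<\kappa<\frac1{\gamma_0-1}.
\]
If $|z|\le b$, both children have modulus at most $1+\gamma_0b$. If
$b<|z|\le\kappa$, one child has modulus at most $|z|-\eta_0$, where
\[
 \eta_0=\min\{1-(\gamma_0-1)\kappa,\ (\gamma_0+1)b-1\}>0.
\]
Put $\kappa'=\max\{1+\gamma_0b,\kappa-\eta_0\}<\kappa$. Following these
moves, we meet a choice of two children at bounded intervals. Hence
there is a $K_0$ with this property:
\begin{equation}\label{eq:branch}
 \parbox{0.82\textwidth}{from every $z\in[-\kappa,\kappa]$, at least
 $2^{\lfloor k/K_0\rfloor}$ sign sequences of length $k\ge1$ lead to
 $[-\kappa',\kappa']$.}
\end{equation}
After enlarging $K_0$, the same count holds with target
$[-\kappa,\kappa]$ if every step is perturbed by at most
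$\eta_1=\frac12(\kappa-\kappa')$. This branching below the golden ratio
is due to Erd\H{o}s, Jo\'o, and Komornik \cite{EJK} and, in exponential
form, to Feng and Sidorov \cite{FS}.

\subsection{Most generations branch}

Let $N(P,\delta)$ be the least number of intervals of length $\delta$
that cover $P$. We need a consequence of Hochman's inverse theorem.

\begin{lemma}\label{lem:sum}
For $c,\rho,R>0$, there is a $\delta>0$ such that the following holds
for all large $n$. Let $P,P'\subseteq[-R,R]$ be nonempty, with
$N(P',2^{-n})\ge2^{cn}$. Suppose that, for all but $cn/2$ of the integers
$1\le i\le n$, every interval of length $2^{-i}$ contains an interval of
length $\rho2^{-i}$ disjoint from $P$. Then
$N(P+P',2^{-n})\ge2^{\delta n}N(P,2^{-n})$.
\end{lemma}

\begin{proof}
Let $H_n(\mu)$ be the entropy in bits of a measure $\mu$ on the dyadic
intervals of length $2^{-n}$, divided by $n$. A \emph{component of level
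$i$} is the conditional measure on a $\mu$-random dyadic interval of
length $2^{-i}$, rescaled to $[0,1]$. Hochman
\cite[Theorem~2.7]{Hochman} proves that for every $\epsilon>0$ and every
$m$ there is a $\delta'>0$ with the following property for large $n$. If
$\mu,\nu$ are probability measures on $[0,1]$ and
$H_n(\mu*\nu)<H_n(\mu)+\delta'$, then at all but $\epsilon n$ levels
$i\le n$ one of two alternatives holds. Either a component of $\mu$ has
$H_m>1-\epsilon$ with probability greater than $1-\epsilon$, or a
component of $\nu$ has $H_m<\epsilon$ with probability greater than
$1-\epsilon$.

Move $P$ and $P'$ into $[0,1]$ by a translation and a dyadic rescaling.
Let $\mu$ and $\nu$ be uniform on one point of $P$, respectively $P'$,
from each dyadic interval of length $2^{-n}$ that meets the set. If the
conclusion fails with $\delta=\delta'/2$, the theorem applies. Take
$2^{-m}<\rho/4$, and take $\epsilon<c/10$ so small that a measure
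vanishing on one of the $2^m$ dyadic intervals has $H_m\le1-\epsilon$.
The first alternative then holds at no more than $cn/2+O(1)$ levels. By
the chain rule, $H_n(\nu)$ is the average of $H_m$ over components and
levels, up to $O(m/n)$. Thus $H_n(\nu)\le c/2+3\epsilon+o(1)$, whereas
$H_n(\nu)\ge c-o(1)$.
\end{proof}

We say that generation $k$ \emph{branches} for $z$ if some descendant of
$z$ of generation $k$ lies in $(-b,b)$.

\begin{lemma}\label{lem:most}
Let $\epsilon>0$. For all large $K$ and every $z\in[-\kappa,\kappa]$, all
but at most $\epsilon K$ of the generations $0\le k<K$ branch for $z$.
\end{lemma}

\begin{proof}
For $S\subseteq\{0,\ldots,K-1\}$, let $Y_S$ be the set of
$z\in[-\kappa,\kappa]$ for which no generation in $S$ branches. Put
\[
 \theta=\frac{2\log\gamma_0}{\epsilon},\qquad
 W_K(S)=e^{\theta|S|}N(Y_S,\gamma_0^{-K}),\qquad W_K=\max_SW_K(S).
\]
Given $S\subseteq\{0,\ldots,K+n-1\}$, let $S_1$ be its part below $K$,
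and let $S_2=\{k\ge0:k+K\in S\}$. Divide $Y_S$ into
$O(N(Y_{S_1},\gamma_0^{-K}))$ pieces of diameter at most
$(\kappa-\kappa')\gamma_0^{-K}$. For a piece $Y$, choose $z\in Y$, put
$P=\gamma_0^K(Y-z)$, and let $P'$ be the set of descendants of $z$ of
generation $K$ in $[-\kappa',\kappa']$. Then
\begin{equation}\label{eq:sumset}
 P+P'\subseteq Y_{S_2}.
\end{equation}
Since $P'\ne\varnothing$, we get $W_{K+n}(S)\le CW_K(S_1)W_n(S_2)$. Hence
$W_K=e^{\omega K+o(K)}$ for some $\omega$. Suppose that the lemma is
false. Then $\omega\ge2\log\gamma_0$.

Take $n=C_1K$, where the integer $C_1$ is so large that, by
\eqref{eq:sep}, distinct sign sequences of length $K$ give descendants
more than $\gamma_0^{-n}$ apart. By \eqref{eq:branch},
$N(P',\gamma_0^{-n})\ge2^{\lfloor K/K_0\rfloor}$. Choose $S$ attaining
$W_{K+n}$, and choose the piece that maximizes $N(P,\gamma_0^{-n})$. Then
\eqref{eq:sumset} gives
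\begin{equation}\label{eq:nogrowth}
 \frac{N(P+P',\gamma_0^{-n})}{N(P,\gamma_0^{-n})}
 \le\frac{CW_K(S_1)W_n(S_2)}{W_{K+n}}\le e^{o(K)}.
\end{equation}

Cut $\{0,\ldots,K+n-1\}$ into blocks of a fixed large length $m$. In the
submultiplicative bound for $W_{K+n}(S)$, every block contributes at most
$e^{\omega m+o(m)}$, and a block that misses $S$ contributes
$O(\gamma_0^m)$. Since $\omega>\log\gamma_0$, the proportion of blocks
that miss $S$ is as small as we wish once $m$, and then $K$, are large.

Let $k\in S_2$ and $z'\in Y_{S_2}$, and choose a descendant
$z''\in[-\kappa,\kappa]$ of $z'$ of generation $k$. The open interval
with center $z'-\gamma_0^{-k}z''$ and radius $b\gamma_0^{-k}$ misses
$Y_{S_2}$. Thus $Y_{S_2}$ has a gap near each of its points at each scale
$\gamma_0^{-k}$ with $k\in S_2$. It therefore satisfies the gap condition
of Lemma~\ref{lem:sum}, with $\rho$ depending on $m$, at all but an
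arbitrarily small proportion of the dyadic scales down to
$\gamma_0^{-n}$. So does $P$, which lies in a translate of $Y_{S_2}$.
The lower bound for $P'$ does not depend on $m$, so
Lemma~\ref{lem:sum} contradicts \eqref{eq:nogrowth}.
\end{proof}

\subsection{Isolating the missing sums}

For $\gamma$ near $\gamma_0$ and $t>0$, write
\[
 a_n=\lfloor t\gamma^n\rfloor,\qquad S_n=\sum_{i=1}^na_i,\qquad
 P_n=\FS(a_1,\ldots,a_n),\qquad z_n(y)=\frac{2y-S_n}{\gamma_0a_n}.
\]
An integer $y$ is \emph{central at level $n$} if $|z_n(y)|\le\kappa$. For
$w\in\{0,1\}$ we have
\begin{equation}\label{eq:step}
 z_{n-1}(y-wa_n)=\frac{a_n}{a_{n-1}}
 \Bigl(z_n(y)+\frac{1-2w}{\gamma_0}\Bigr).
\end{equation}
Fix a compact interval $\Gamma_0\subset(1,\varphi)$ about $\gamma_0$ so
short that the following hold for $\gamma\in\Gamma_0$ and large $n$.
For central $y$, the two values in \eqref{eq:step} are within $\eta_1$ of
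the children of $z_n(y)$. Also $a_{n+1}\le\min\{2,\kappa\gamma_0\}a_n$,
and $\kappa\gamma_0a_n/S_n$ is at most a constant less than one. In
particular, every large integer is central at some level.

For a finite set $F\subset\Z$, let $Z_n^F$ be the set of integers $y$
that are central at level $n$ and satisfy $(y+F)\cap P_n=\varnothing$.
This set depends only on $F$ and $a_1,\ldots,a_n$. If $y\in Z^F_{n+k}$
and $u$ is a subset sum of $a_{n+1},\ldots,a_{n+k}$, then $y-u+F$ misses
$P_n$. Hence
\begin{equation}\label{eq:descent}
 y-u\in Z^F_n\quad\text{whenever $y-u$ is central at level $n$.}
\end{equation}

\begin{lemma}\label{lem:isolate}
There is a $c>0$ such that almost every $\gamma\in\Gamma_0$ has the
following property. Suppose that $t>0$, that $(a_n)$ is incomplete, and
that no prime divides all large terms. For every $G\ge1$ there is a
finite set $F$ such that, for all large $n$, the set $Z^F_n$ has at least
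$e^{cn}$ elements and any two of them differ by more than $G$.
\end{lemma}

\begin{proof}
Call $F$ \emph{persistent} if $Z_n^F\ne\varnothing$ for infinitely many
$n$. By \eqref{eq:descent} and the perturbed form of \eqref{eq:branch},
this then holds for all large $n$. Incompleteness shows that $\{0\}$ is
persistent.

For each $d\ge1$, we claim that $\{0,d,\ldots,Ld\}$ is not persistent
when $L$ is large. The residues of $P_m$ modulo $d$ increase with $m$.
Their final set is invariant under adding any sufficiently late term,
and those terms generate $\Z/d\Z$. Hence we may fix a large $m$ such that
$P_m$ meets every class. Since $a_{i+1}\le2a_i$ for $i>m$, induction
shows that consecutive subset sums of $a_{m+1},\ldots,a_n$ differ by at
most $a_{m+1}$. For large $n$, a central $y$ lies in $[0,S_n-S_m]$, so
one of these sums lies in $[y,y+a_{m+1}]$. Adding a suitable element of
$P_m$ gives $y+jd\in P_n$ with $0\le j\le S_{m+1}$. This proves the
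claim.

Start with $F=\{0\}$. If $Z_n^F$ has two elements at distance at most $G$
for infinitely many $n$, then $F+\{0,d\}$ is persistent for some
$1\le d\le G$, and we replace $F$ with this set. By the claim, each $d$
can be used only finitely often. The process therefore ends at a
persistent $F$ with the required spacing.

By Lemma~\ref{lem:sep}, we may assume \eqref{eq:sep} for $B=1$ with a
constant $C$ depending only on $\Gamma_0$. Put
$k=\lfloor\epsilon_0n\rfloor$, where
$0<2C\epsilon_0<\log\min\Gamma_0$. For large $n$, two different subsets
of $a_{n+1},\ldots,a_{n+k}$ have sums differing by at least
$t\gamma^{n+1}e^{-Ck}-k>0$. Starting from one element of $Z^F_{n+k}$, we
obtain $2^{\lfloor k/K_0\rfloor}$ distinct elements of $Z_n^F$. Any
positive $c<\epsilon_0(\log2)/K_0$ works.
\end{proof}

\subsection{Counting the exceptional bases}

Take $c$ from Lemma~\ref{lem:isolate}, choose $\epsilon>0$ with
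$20^\epsilon\le e^{c/6}$, and fix a large $K$ to which
Lemma~\ref{lem:most} applies. Then choose a short interval
$\Gamma=(\gamma_-,\gamma_+)\subseteq\Gamma_0$ about $\gamma_0$, with
$\gamma_0/\gamma_-\le e^{c/3}$.

For large $n$ we have $|a_{n+1}-a_n^2/a_{n-1}|\le7$. Thus a prefix
$(a_1,\ldots,a_n)$ has at most $20$ possible next terms. Iterating this
estimate gives a constant $G=G(K)$ such that two of our sequences that
agree through a large index $n$ satisfy
\begin{equation}\label{eq:G}
 \sum_{i=1}^K|a_{n+i}-a'_{n+i}|\le G.
\end{equation}

Fix a finite set $F$ and positive integers $R,n_0$. Let $\mathcal B$ be
the set of $(t,\gamma)\in[1/R,R]\times\Gamma$ for which the conclusion of
Lemma~\ref{lem:isolate} holds with this $F$ and $G$ for all $n\ge n_0$.
There are countably many choices of $F,R,n_0$, so it suffices to show
that the bases occurring in $\mathcal B$ form a null set. Let
$\mathcal T_n$ be the set of tuples $(a_1,\ldots,a_n,y)$ in which the
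prefix comes from $\mathcal B$ and $y\in Z_n^F$. We claim that, for large
$n$,
\begin{equation}\label{eq:count}
 |\mathcal T_{n+K}|\le C\gamma_0^K\,20^{\epsilon K}\,|\mathcal T_n|,
\end{equation}
with $C$ independent of $K$.

Divide $[-\kappa,\kappa]$ into at most $C\gamma_0^K$ intervals of length
at most $\eta_1\gamma_0^{-K}$. Fix one interval and a point $z$ in it,
and consider the tuples in $\mathcal T_{n+K}$ with $z_{n+K}(y)$ in that
interval. Put
\[
 \mathcal W=\Bigl\{w\in\{0,1\}^K:
 \Bigl|\gamma_0^Kz+\sum_{i=1}^K(1-2w_i)\gamma_0^{i-1}\Bigr|\le\kappa'\Bigr\},
 \qquad w\cdot a=\sum_{i=1}^Kw_ia_{n+i}.
\]
If $\Gamma$ is short and $n$ is large, \eqref{eq:step} and
\eqref{eq:descent} give $y-w\cdot a\in Z_n^F$ for every $w\in\mathcal W$.
Fix $w^0\in\mathcal W$, and map each tuple to
$(a_1,\ldots,a_n,y-w^0\cdot a)\in\mathcal T_n$.

Suppose that $(a,y)$ and $(a',y')$ have the same image. For
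$w\in\mathcal W$, the integers $y-w\cdot a$ and $y'-w\cdot a'$ belong to
the same set $Z^F_n$. Their difference is $(w^0-w)\cdot(a-a')$, which has
modulus at most $G$ by \eqref{eq:G}. They are therefore equal, and
\[
 (w-w')\cdot(a-a')=0\qquad(w,w'\in\mathcal W).
\]
If generation $K-i$ branches for $z$, then $\mathcal W$ contains two
words that differ at position $i$ and agree at all larger positions. The
displayed relation then prevents $a$ and $a'$ from having their first
disagreement at index $n+i$. Within a fiber of our map, all but
$\epsilon K$ of the new terms are thus determined by the terms before
them. The sequence in turn determines $y$. Each fiber has at most
$20^{\epsilon K}$ elements, which proves \eqref{eq:count}.

We may assume that $K$ was chosen with $C\le e^{cK/6}$. Then
$|\mathcal T_n|=O(\gamma_0^ne^{cn/3})$ along a progression of values of
$n$. Each prefix from $\mathcal B$ occurs in at least $e^{cn}$ tuples, so
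there are $O(\gamma_0^ne^{-2cn/3})$ prefixes. A prefix determines
$\gamma=a_n/a_{n-1}+O(\gamma_-^{-n})$. The bases in $\mathcal B$ are
therefore covered by intervals of total length $O(e^{-cn/3})$. This
proves Proposition~\ref{prop:divisor}.

\section{Thin slices from separation}\label{sec:slice}

It remains to prove Theorem~\ref{thm:slice}. We return to the notation of
Section~\ref{sec:limit}, with $\gamma$ separated. The main observation is
that an oversized slice makes the large values of $M_N$ almost invariant
under translations $\oplus\,v$ at exponentially large scales. Separation
shows that averaging over those translations destroys the excess.

\subsection{Growth rates}

Write $y=(y',y'')\in\T^k\times\T^n$. For any probability density $p$ on
$\R^d$ with $p(v+w)\le e^{|w|}p(v)$, we have
\begin{equation}\label{eq:split}
 \int p(v)\Psi_{k+n}(y\oplus v)\,dv
 \le C\int p(v)\Psi_k(y'\oplus v)M_n(y''\oplus T^kv)\,dv.
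\end{equation}
To see this, expand $M_n$ as an integral over $w$, keep only $|w|\le1$,
replace $v$ with $v-T^{-k}w$, and apply \eqref{eq:dist}.

Taking $p=\chi$ and using Minkowski's inequality in $y''$ gives
$\|M_{k+n}\|_q\le C\|M_k\|_q\|M_n\|_q$ for $1\le q\le\infty$. Here and
below, norms on a torus refer to Haar measure. Hence the finite limits
\[
 \tau_q=\lim_{N\to\infty}\frac1N\log\|M_N\|_q
\]
exist. Changing each coordinate of $y$ by at most $\epsilon$ changes
$\log M_N(y)$ by $O(\epsilon N)$. Thus
$\tau_\infty\ge\tau_q\ge\tau_\infty-O(\epsilon)+q^{-1}\log\epsilon$, and
$\tau_q\to\tau_\infty$ as $q\to\infty$.

Put $h_0=\log\max\psi$. For $d=1,2$, put $h_d=\tau_\infty+d\log\gamma$,
where $\tau_\infty$ is computed in dimension $d$. The sum in
\eqref{eq:cells} is then at most $e^{h_dN+o(N)}$. The theorem will follow
by applying, first for $d=1$ and then for $d=2$, the inequality
\begin{equation}\label{eq:goal}
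 h_d\le\max\Bigl\{h_{d-1},\ d\log\gamma+\log\int\psi\Bigr\}.
\end{equation}

We prepare one lemma for each term of this maximum. A \emph{hyperplane}
is a point if $d=1$ and a line if $d=2$. Distances to hyperplanes are
Euclidean.

\begin{lemma}\label{lem:line}
For fixed $R$, the terms of \eqref{eq:cells} with $\zeta$ within distance
$3$ of a hyperplane have sum at most $e^{h_{d-1}N+o(N)}$, uniformly in
$y$, $v_0$, and the hyperplane.
\end{lemma}

\begin{proof}
For $d=1$ there are at most seven terms. Let $d=2$, and let
$(\alpha,\beta)$ be a Euclidean unit vector along the line. By
\eqref{eq:dist}, the sum is at most a constant times
\[
 \int_I\prod_{i=1}^N\psi(c_i+\lambda_ix)\,dx,
 \qquad \lambda_i=\gamma^{-i}(\alpha-i\beta),
\]
for some $c_i\in\T$ and an interval $I$ of length $O(N\gamma^N)$. Discard
the indices with $|i-\alpha/\beta|<\sqrt N$, if $\beta\ne0$. The others
form at most two ranges, on which $|\lambda_i|=\gamma^{-i}N^{O(1)}$.

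Fix $m$, and cut these ranges into blocks $j-m<i\le j$, discarding $O(m)$
more indices. On each block,
$\lambda_{j-k}=\lambda_j\gamma^k(1+o(1))$ for $0\le k\le m$, uniformly as
$N\to\infty$. Cover any interval of length $1/|\lambda_j|$ by consecutive
intervals of length $1/|\lambda_{j-m}|$. By \eqref{eq:dist} and
\eqref{eq:cells} in dimension one, the suprema of the block's product on
these intervals have sum at most $e^{h_1m+o(m)}$, once $N$ is large.
Apply this successively, starting with the largest indices. The initial
covering of $I$, the passage across the discarded indices, and the length
of the final intervals contribute at most $e^{o(N)}$ in total. Letting
$N\to\infty$ and then $m\to\infty$ proves the lemma.
\end{proof}

Let $U_0,U_1,\ldots$ be independent vectors with density $\chi$,
independent also of all variables introduced later. Put
\[
 V_i=U_0+TU_1+\cdots+T^iU_i,\qquad
 \overline M_K(y)=\E\Psi_K(y\oplus V_K).
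\]

\begin{lemma}\label{lem:average}
There is a $c_1>0$ such that, for every $q\ge1$,
\[
 \log\|\overline M_K\|_q
 \le\tau_qK-c_1\Bigl(\tau_q-\log\int\psi\Bigr)K+o(K).
\]
\end{lemma}

\begin{proof}
Let $k=\lfloor c_1K\rfloor$, and expand $\Psi_k$ in its Fourier series.
The constant term is $(\int\psi)^k$, and the coefficients have absolute
sum $e^{O(k)}$. Every other frequency is the coefficient vector of a
nonzero integer polynomial $Q$ of degree less than $k$, with coefficients
bounded by the degree of $\psi$. Averaging over the first coordinate of
$U_K$ multiplies the corresponding term by
\[
 \bigl(1+4\pi^2\gamma^{2K}Q(\gamma)^2\bigr)^{-1}\le\gamma^{-2K}e^{2Ck},
\]
by \eqref{eq:sep}. For small $c_1$ and large $K$, it follows that
$\E\Psi_k(y'\oplus V_K)\le2(\int\psi)^k$ for every $y'$. The density of
$V_K$ is a convolution with $\chi$, so \eqref{eq:split} applies to it.
Minkowski's inequality gives
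$\|\overline M_K\|_q\le2C(\int\psi)^k\|M_{K-k}\|_q$, as required.
\end{proof}

Suppose from now on that \eqref{eq:goal} fails. Thus
\begin{equation}\label{eq:false}
 h_d>h_{d-1}\qquad\text{and}\qquad\tau_\infty>\log\int\psi.
\end{equation}
Fix a small $\eta>0$. Then fix $1<q<\infty$ so large that
\begin{equation}\label{eq:q}
 \tau_\infty-\tau_q\le
 \min\Bigl\{\frac\eta4(h_d-h_{d-1}),\
 \frac12\Bigl(\tau_\infty-\log\int\psi\Bigr)\Bigr\}.
\end{equation}
All further parameters will be fixed before $K$ tends to infinity.

\subsection{A nearly extremal random point}

We use natural logarithms, and write $H$ for Shannon entropy, $I$ for
mutual information, and $\Law$ for the law of a variable. For a random
point $X$ of a torus, let $D(X)\ge0$ be its relative entropy with respect
to Haar measure. It is invariant under translation, and its conditional
version satisfies $D(X\mid Z)=D(X)+I(X;Z)$. We use the Gibbs variational
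principle: for a probability measure $\nu$, the quantity
$\log\int f\,d\nu$ is the maximum of $\int\log f\,d\mu$ minus the
relative entropy of $\mu$ with respect to $\nu$. In particular,
\begin{equation}\label{eq:gibbs}
 \E\log f(X)-\frac1qD(X)\le\log\|f\|_q,
\end{equation}
with equality when $X$ has density proportional to $f^q$.

On $\T^K\times\T^K$, define
\[
 f(x',x)=\int\chi(v)\Psi_K(x'\oplus v)M_K(x\oplus T^Kv)\,dv.
\]
By \eqref{eq:split}, $\log\|f\|_q\ge2\tau_qK-o(K)$. Choose $(X',X)$ with
density proportional to $f^q$. Given this pair, choose $v$ with density
proportional to the integrand defining $f(X',X)$. Put
\[
 Y=X\oplus T^Kv.
\]
Let $\nu_{x'}$ have density $\chi(v)\Psi_K(x'\oplus v)/M_K(x')$, and let
$\mathcal R\ge0$ be the mean relative entropy of $\Law(v\mid X')$ with
respect to $\nu_{X'}$.

The density of $\Law(v\mid X',X)$ with respect to $\nu_{X'}$ is
$M_K(X')M_K(Y)/f(X',X)$. Hence
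\[
 \mathcal R+I(X;v\mid X')=\E\log M_K(X')+\E\log M_K(Y)-\E\log f(X',X).
\]
Given $v$, the point $Y$ is a translate of $X$, so
\[
 D(X\mid X')+I(X;v\mid X')=D(Y\mid X',v)=D(Y)+I(Y;X',v).
\]
Write $\Lambda(Z)=\E\log M_K(Z)-D(Z)/q$. These two identities and the
equality case of \eqref{eq:gibbs} give
\[
 \log\|f\|_q=\Lambda(X')+\Lambda(Y)-\mathcal R
 -\Bigl(1-\frac1q\Bigr)I(X;v\mid X')-\frac1qI(Y;X',v).
\]
By \eqref{eq:gibbs}, both $\Lambda(X')$ and $\Lambda(Y)$ are at most
$\tau_qK+o(K)$. We conclude that
\begin{equation}\label{eq:extremal}
 \begin{gathered}
 \Lambda(X')=\tau_qK+o(K),\qquad \Lambda(Y)=\tau_qK+o(K),\\
 \mathcal R+I(X;v\mid X')+I(Y;X',v)=o(K).
 \end{gathered}
\end{equation}

\subsection{Spreading at most scales}

Fix a large integer $r$, and let $K=rJ$ run through its multiples. For
$j\ge0$, put $\zeta_j=\lfloor T^{rj}v\rfloor\in\Z^d$, and let $\F_j$ be
the $\sigma$-algebra generated by $X',\zeta_0,\ldots,\zeta_j$. A
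\emph{history} at time $j$ is a value of these variables. Call it
\emph{flat} if, conditionally on it, $\zeta_{j+1}$ lies within distance
$3$ of some fixed hyperplane with probability greater than $1/2$.

\begin{lemma}\label{lem:spread}
If $r$, and then $K$, are sufficiently large, the average over
$0\le j<J$ of the probability of a flat history is at most $\eta$.
\end{lemma}

\begin{proof}
Let $h$ denote differential entropy. The definition of $\mathcal R$
reads
\[
 h(v\mid X')+\E\log\Psi_K(X'\oplus v)
 =\E\log M_K(X')+\E|v|+d\log2-\mathcal R.
\]
By \eqref{eq:extremal}, the right side is at least
$\tau_qK+\E|v|-o(K)$. The value of $\zeta_J$ confines $v$ to a cell of
volume $\gamma^{-dK}$, and $H(\zeta_0)\le\E|v|+O(1)$. Thus
\[
 h(v\mid X')\le\E|v|+\sum_{j<J}H(\zeta_{j+1}\mid\F_j)-dK\log\gamma+O(1).
\]
Let $X'_{(j)}\in\T^r$ consist of the coordinates $rj,\ldots,rj+r-1$ of
$X'$, and put $g_j=\log\Psi_r(X'_{(j)}\oplus T^{-r}\zeta_{j+1})$. By
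\eqref{eq:dist}, $\log\Psi_K(X'\oplus v)=\sum_{j<J}g_j+O(J)$. Therefore
\begin{equation}\label{eq:pressure}
 \frac1J\sum_{j<J}\bigl(H(\zeta_{j+1}\mid\F_j)+\E g_j\bigr)
 \ge(\tau_q+d\log\gamma)r-O(1)
\end{equation}
for large $K$, with an implied constant independent of $r$.

Condition on a history. The possible values of $\zeta_{j+1}$ satisfy
$|T^{-r}\zeta_{j+1}-\zeta_j|=O(1)$. By the variational principle and
\eqref{eq:cells}, the entropy of $\zeta_{j+1}$ plus the mean of $g_j$ is
at most $h_dr+o(r)$. For a flat history, condition also on whether
$\zeta_{j+1}$ is near the hyperplane, at a cost of at most $\log2$.
Lemma~\ref{lem:line} improves the bound to $(h_d+h_{d-1})r/2+o(r)$.
Comparing with \eqref{eq:pressure}, the average probability of a flat
history is at most $2(\tau_\infty-\tau_q)/(h_d-h_{d-1})$ plus a quantity
that tends to zero with $1/r$. Now apply \eqref{eq:q}.
\end{proof}

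\subsection{Invariance and the final contradiction}

Put $Y_i=Y\oplus V_i$. We show that smoothing at large scales barely
changes the entropy of $Y_0$.

\begin{lemma}\label{lem:invariant}
For all large $K=rJ$, we have $D(Y_0)-D(Y_K)\le C_2\eta K$, where $C_2$
depends only on $\gamma$ and $d$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|_1$ for the total variation norm. For a history $E$ and
$w\in\R^d$, put
\[
 \rho_i^E(w)=\|\Law(Y_i\oplus w\mid E)-\Law(Y_i\mid E)\|_1,
\]
and define $\rho_i$ in the same way without conditioning. These
functions are even and subadditive in $w$, and nonincreasing in $i$.
Since $V_i$ contains the independent summand $T^iU_i$ and
$\|\chi(\cdot-w)-\chi\|_1\le|w|$, we also have
\begin{equation}\label{eq:lip}
 \rho_i^E(T^iw)\le|w|.
\end{equation}

Fix a large integer $p$ and a small $\epsilon>0$, to be chosen below. If
$E'$ is a history at time $j+1+p$ extending a history $E$ at time $j$,
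put
\[
 e(E')=\|\Law(X\mid E')-\Law(X\mid E)\|_1
 +\|\Law(Y\mid E')-\Law(Y\mid E)\|_1.
\]
By Pinsker's inequality and the chain rule, the sum over $j<J$ of
$\E\,e(E')^2$ is at most
\[
 4(p+1)\bigl(I(X;v\mid X')+I(Y;X',v)\bigr)=o(K).
\]
Call $E$ \emph{good} if it is not flat and $\E[e(E')\mid E]\le\epsilon$.
Let $\pi_j$ be the probability that the history at time $j$ is not good.
By Lemma~\ref{lem:spread}, $\sum_{j<J}\pi_j\le2\eta J$ for large $K$.

Fix a good history $E$ at time $j<J$, and put $s=K-r(j+1)$. An extension
$E'$ determines the point $x(E')=T^{-rp}\zeta_{j+1+p}$, and on $E'$ we
have
\[
 T^Kv\in T^s\bigl(x(E')+T^{-rp}[0,1)^d\bigr).
\]
Condition on $(X,v)$ and use the summand $T^sU_s$ to remove the last
term, as in \eqref{eq:lip}. Then replace $E'$ with $E$ in both
conditional laws. This gives
\[
 \bigl\|\Law(Y_s\mid E)-\Law\bigl(X\oplus(V_s+T^sx)\mid E\bigr)\bigr\|_1
 \le e(E')+d\|T^{-rp}\|
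\]
for the fixed vector $x=x(E')$. If two extensions $E',E''$ both have
$e\le4\epsilon$, the triangle inequality now yields
\begin{equation}\label{eq:period}
 \rho_s^E\bigl(T^s(x(E')-x(E''))\bigr)\le8\epsilon+2d\|T^{-rp}\|.
\end{equation}

Extensions with $e\le4\epsilon$ have conditional probability at least
$3/4$. For large $p$, the point $x(E')$ is within Euclidean distance $2$
of $\zeta_{j+1}$. Since $E$ is not flat, these points do not all lie
within distance $1$ of a hyperplane. Among the differences in
\eqref{eq:period}, we can therefore choose $w_1,\ldots,w_d$ with
$|\det(w_1,\ldots,w_d)|\ge1$. Their lengths are bounded in terms of $r$.

Let $m\ge0$, $i=s+m$, and $w\in\R^d$. Write $T^{m+1}w$ as an integer
combination of $w_1,\ldots,w_d$ plus a remainder of length at most $C_r$.
The coefficients are $O_{r,m}(1+|w|)$. Apply \eqref{eq:period} to the
integer combination and \eqref{eq:lip} to the remainder, obtaining
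\[
 \rho^E_i(T^{i+1}w)\le
 C_{r,m}(1+|w|)\bigl(\epsilon+\|T^{-rp}\|\bigr)+C_r\|T^{-m}\|.
\]
Choose $m_0$ so that the last term is at most $\eta/2$ for $m\ge m_0$.
Then choose $p$ and $\epsilon$ so that the whole bound is at most
$\eta(1+|w|)$ for $m_0\le m<m_0+r$. Each $i\in[m_0,K)$ arises from
exactly one such $m$ and one time $j=j(i)$, and each $j$ serves at most
$r$ values of $i$. Averaging over histories gives
\begin{equation}\label{eq:tv}
 \rho_i(T^{i+1}w)\le\eta(1+|w|)+2\pi_{j(i)}.
\end{equation}

It remains to pass from total variation to entropy. The laws of
$Y_i\oplus T^{i+1}w$ and $Y_i$ have likelihood ratio between $e^{-|Tw|}$
and $e^{|Tw|}$, because this is true of $U_i+Tw$ and $U_i$. The relative
entropy of the first with respect to the second is thus at most
$|Tw|\,\rho_i(T^{i+1}w)$. Mutual information is at most the mean relative
entropy of the conditional laws with respect to any fixed law. Hence
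\[
 D(Y_i)-D(Y_{i+1})=I(U_{i+1};Y_{i+1})
 \le\E\bigl[|TU_{i+1}|\,\rho_i(T^{i+1}U_{i+1})\bigr].
\]
By \eqref{eq:tv}, this is $O(\eta+\pi_{j(i)})$ for $i\ge m_0$, with a
constant depending only on $\gamma$ and $d$. It is $O(1)$ for $i<m_0$.
Summing over $0\le i<K$ proves the lemma.
\end{proof}

Put $W=V_K-U_0$. This vector is symmetric and independent of $Y_0$.
Moreover, $Y_K=Y_0\oplus W$ and $\overline M_K(y)=\E M_K(y\oplus(-W))$.
Apply the variational principle to the conditional law of $W$ given
$Y_K$. This gives
\[
 \E\log\overline M_K(Y_K)\ge\E\log M_K(Y_0)-I(W;Y_K).
\]
Here $I(W;Y_K)=D(Y_0)-D(Y_K)\le C_2\eta K$ by
Lemma~\ref{lem:invariant}. Also $D(Y_K)\le D(Y)$, and
$M_K(y\oplus w)\ge e^{-|w|}M_K(y)$ gives
$\E\log M_K(Y_0)\ge\E\log M_K(Y)-d$. By \eqref{eq:gibbs} and
\eqref{eq:extremal},
\[
 \log\|\overline M_K\|_q\ge\Lambda(Y)-d-C_2\eta K
 =\tau_qK-C_2\eta K+o(K).
\]
Comparing with Lemma~\ref{lem:average} and using \eqref{eq:q}, we obtain
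\[
 \frac{c_1}2\Bigl(\tau_\infty-\log\int\psi\Bigr)\le C_2\eta.
\]
Neither $c_1$ nor $C_2$ depends on $\eta$, so this contradicts
\eqref{eq:false} for small $\eta$. Thus \eqref{eq:goal} holds. This proves
Theorem~\ref{thm:slice}, and with it Theorems~\ref{thm:limit}
and~\ref{thm:graham}.

\section*{Declaration of generative AI use}
The proofs and the text were produced by an AI system. They have not
been formally verified.

\begin{thebibliography}{99}

\bibitem{Bloom349} T. F. Bloom, Erd\H{o}s Problem 349,
\url{https://www.erdosproblems.com/349}.

\bibitem{VD} W. van Doorn, Completeness of exponentially increasing
sequences, arXiv:2602.23394, 2026.

\bibitem{D} A. Dubickas, Even and odd integral parts of powers of a real
number, \emph{Glasgow Math. J.} 48 (2006), 331--336.

\bibitem{Erdos} P. Erd\H{o}s, On the smoothness properties of a family of
Bernoulli convolutions, \emph{Amer. J. Math.} 62 (1940), 180--186.

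\bibitem{EG} P. Erd\H{o}s and R. L. Graham, \emph{Old and New Problems and
Results in Combinatorial Number Theory}, Monographies de L'Enseignement
Math\'ematique 28, Geneva, 1980.

\bibitem{EJK} P. Erd\H{o}s, I. Jo\'o, and V. Komornik, Characterization of
the unique expansions $1=\sum q^{-n_i}$ and related problems,
\emph{Bull. Soc. Math. France} 118 (1990), 377--390.

\bibitem{Fan} S. Fan, Strongly complete sets and a conjecture of
Erd\H{o}s, arXiv:2607.14071, 2026.

\bibitem{FS} D.-J. Feng and N. Sidorov, Growth rate for beta-expansions,
\emph{Monatsh. Math.} 162 (2011), 41--60.

\bibitem{FLP} L. Flatto, J. C. Lagarias, and A. D. Pollington, On the
range of fractional parts $\{\xi(p/q)^n\}$, \emph{Acta Arith.} 70 (1995),
125--147.

\bibitem{Geneson} J. Geneson, Deletion thresholds and exponential examples
for complete sequences, arXiv:2609.25107, 2026.

\bibitem{Graham64} R. L. Graham, On a conjecture of Erd\H{o}s in additive
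number theory, \emph{Acta Arith.} 10 (1964), 63--70.

\bibitem{Graham71} R. L. Graham, On sums of integers taken from a fixed
sequence, in \emph{Proceedings of the Washington State University
Conference on Number Theory}, 1971, 22--40.

\bibitem{Hochman} M. Hochman, On self-similar sets with overlaps and
inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014), 773--822.

\bibitem{Kahane} J.-P. Kahane, Sur la distribution de certaines s\'eries
al\'eatoires, \emph{M\'em. Soc. Math. France} 25 (1971), 119--122.

\bibitem{Koksma} J. F. Koksma, Ein mengentheoretischer Satz \"uber die
Gleichverteilung modulo Eins, \emph{Compositio Math.} 2 (1935), 250--258.

\bibitem{Mahler} K. Mahler, An unsolved problem on the powers of $3/2$,
\emph{J. Austral. Math. Soc.} 8 (1968), 313--321.

\bibitem{Pisot} C. Pisot, La r\'epartition modulo 1 et les nombres
alg\'ebriques, \emph{Ann. Scuola Norm. Sup. Pisa} 7 (1938), 205--248.

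\bibitem{Shmerkin} P. Shmerkin, On Furstenberg's intersection conjecture,
self-similar measures, and the $L^q$ norms of convolutions,
\emph{Ann. of Math.} 189 (2019), 319--391.

\bibitem{Tijdeman} R. Tijdeman, Note on Mahler's $3/2$-problem,
\emph{K. Norske Vidensk. Selsk. Skr.} 16 (1972), 1--4.

\bibitem{Wu} M. Wu, A proof of Furstenberg's conjecture on the
intersections of $\times p$- and $\times q$-invariant sets,
\emph{Ann. of Math.} 189 (2019), 707--751.

\end{thebibliography}

\end{document}
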